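\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\tV}{\tilde V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Trace}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title{The semi-classical inverse problem\\ without separation of the wells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{CdV}, Yves Colin de Verdi\`ere showed that a generic smooth potential
$V$ on an interval is determined, below an energy $E$, by the semi-classical
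spectrum of $-\hbar^2d^2/dx^2+V$ below $E$. For one well (his Theorem 5.1), he
uses the spectrum modulo $o(\hbar^2)$. He assumes that the minimum has finite
order and that there is a \emph{symmetry defect}: two points can have mirror
Taylor series only if $V$ is even. For several wells (his Theorem 10.1), he uses
the spectrum modulo $o(\hbar^4)$. He also assumes that the critical values are
distinct and that the wells are \emph{separated}: the periods of two wells never
have a contact of infinite order.

Our aim is to do without any assumption on the periods. Here is a special case
of the main result, Theorem \ref{theo:main}:
\begin{quote}
\emph{A Morse potential in which no two points have the same Taylor series, up
to reflection, is determined among all smooth potentials by its spectrum modulo
$O(\hbar^\infty)$.}
\end{quote}
We also prove the following.
\begin{itemize}
\item For separated wells, the accuracy $o(\hbar^2)$ is enough, whatever their
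number, and it is optimal. Flat critical points, repeated critical values and
identical periods are allowed, and nothing is assumed about the competing
potential (Theorem \ref{theo:two}).
\item In particular, the one well theorem holds without the hypothesis at the
minimum, and \emph{every} real analytic potential is determined among smooth
potentials by its spectrum modulo $o(\hbar^2)$ (Section \ref{ss:coro}).
\item Without separation, even the accuracy $O(\hbar^4)$ is not enough. The
symmetry defect alone does not give uniqueness at the accuracy
$O(\hbar^\infty)$ (Section \ref{sec:ex}).
\end{itemize}

The reconstruction of one well from two actions by Abel inversion is taken from
\cite{CdV}; Gurarie \cite{Gu} had used a similar method for surfaces of
revolution. Guillemin and Wang \cite{GW} gave a proof by trace invariants for a
non degenerate minimum, and treated symmetric double wells. We borrow from them
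the use of $V'^2$ in place of $V''$. Uniqueness among all smooth potentials was
known for radial monotone wells \cite{DHV}. V\~u Ng\d{o}c \cite{VN} recovers the
classical dynamics from the spectrum, again under a genericity condition on the
periods. For the Taylor series at a minimum, see \cite{CG,He}. Potentials with
mirror Taylor series at two points give counterexamples modulo
$O(\hbar^\infty)$; these are studied in \cite{CdV,GW,GH,We}.

Two arguments are added here. The first extracts the actions of all the wells
from the spectrum, with no hypothesis on $V$ (Section \ref{sec:sep}). The second
deals with wells whose actions are tangent to infinite order. We view the trace
invariants of all orders as a linear differential system for the displacement of
the walls, and show that this system has no flat solution other than zero
(Sections \ref{sec:tangent} and \ref{sec:alg}).

\section{Notations}\label{sec:not}

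We fix $E\le+\infty$. A \emph{potential} is a smooth function $V:I\to\R$ on an
open interval, with $\liminf_{x\to\pa I}V(x)\ge E$. We put $I_E=\{V<E\}$ and only
consider points of $I_E$. The operator $\hat H$ is the Friedrichs extension of
$-\hbar^2d^2/dx^2+V$, and $\lambda_1(\hbar)\le\lambda_2(\hbar)\le\cdots$ are its
min-max values. A tilde refers to a second potential $\tV$, possibly defined on
another interval.

\begin{defi}\label{def:spec}
The spectra of $V$ and $\tV$ {\rm agree modulo $o(\hbar^N)$} if, for all $F<E$,
\[ \hbar\sum_l\big|\min(\lambda_l,F)-\min(\tilde\lambda_l,F)\big|=o(\hbar^N)
\qquad(\hbar\to0^+). \]
Agreement modulo $O(\hbar^N)$ or $O(\hbar^\infty)$ is defined in the same way.
\end{defi}
The sum has $O(\hbar^{-1})$ non zero terms, so this follows from the $l^2$
condition used in \cite{CdV}.

A \emph{well of level $c$} is a component of $\{V<c\}$. Two intervals carrying
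potentials are \emph{isometric} if a map $x\mapsto a\pm x$ sends one onto the
other and preserves the potential. We say that $V$ and $\tV$ are
\emph{equivalent below $c$} if their wells of level $c$ can be arranged in
isometric pairs. Equivalence below $E$ is the most that the semi-classical
spectrum can give.

A point is \emph{flat} if all the derivatives of $V$ vanish there. Two points
$x\ne x'$ are \emph{twins} if, for some sign,
\[ V^{(n)}(x')=(\pm1)^nV^{(n)}(x)\quad\hbox{for all }n\ge0. \]
They are \emph{mirror twins} if this holds with the minus sign.

We call $V$ \emph{tame} if each set $\{V\le c\}$, $c<E$, contains finitely many
critical points. The components of $\{V\le c\}$ are then called the \emph{cores
of level $c$}. A core is either a \emph{point} (a local minimum) or a
\emph{segment}, made of closed wells of level $c$ joined at local maxima. For
$y>c$ close to $c$, each well of level $y$ contains exactly one core.

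To a well $W=W(y)$ of regular level $y$ we attach
\begin{equation}\label{equ:actions}
S_0(y)=2\int_W\sqrt{y-V}\,dx,\qquad
S_2(y)=-\frac16\frac{d^3}{dy^3}\int_WV'^2\sqrt{y-V}\,dx,
\end{equation}
and the period $T=S_0'$. If $C$ is a core of level $c$, we write $\Sigma_C(y)$
for the pair $(S_0,S_2)$ of the well containing $C$, and $T_C(y)$ for its period.
We always put $t=y-c$.

\begin{defi}
Two segments $C$ and $C'$ of level $c$ are {\rm separated} if, on some interval
$0<t<\varepsilon$, either $\Sigma_C\equiv\Sigma_{C'}$, or
$|\Sigma_C-\Sigma_{C'}|\ge t^n$ for some $n$. Otherwise they are {\rm tangent}.
\end{defi}

\section{The statements}

\subsection{A Theorem with no assumption on the periods}

An \emph{inflection} is a critical point which is not a local extremum.

\begin{theo}\label{theo:main}
Let $V$ be a tame potential without twins. Assume that no inflection of $V$ has
the same value as another degenerate critical point. Then any potential $\tV$
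whose spectrum agrees with that of $V$ modulo $O(\hbar^\infty)$ is equivalent to
$V$ below $E$.
\end{theo}

The condition on inflections holds for Morse potentials, and whenever the
critical values are distinct.

\subsection{A Theorem at the accuracy $o(\hbar^2)$}

\begin{theo}\label{theo:two}
Let $V$ be a tame potential with the following properties.
\begin{enumerate}
\item[{\rm(A)}] {\bf Symmetry defect:} if the two ends of a segment are mirror
twins, then $V$ is even with respect to their midpoint on a neighbourhood of the
segment.
\item[{\rm(B)}] {\bf Critical points:} let $\iota$ be an isometry of $\R$ sending
a critical point $x$ to a point $x'\ne x$, such that $V\circ\iota$ and $V$ have
the same Taylor series at $x$. Then $x$ is not flat, $\iota$ maps the component
of $I_E$ containing $x$ onto the one containing $x'$, and $V\circ\iota=V$ on it.
\item[{\rm(C)}] {\bf Separation:} any two segments of the same level are
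separated.
\end{enumerate}
Then any potential $\tV$ whose spectrum agrees with that of $V$ modulo
$o(\hbar^2)$ is equivalent to $V$ below $E$.
\end{theo}

Both (A) and (B) are empty if $V$ has no twins. The symmetry defect of \cite{CdV}
implies (A), and (B) is empty if the critical values are distinct. In that case
(C) follows from the weak transversality of the periods assumed in \cite{CdV},
provided it is also imposed at each critical level on the wells which cross that
level regularly (see Lemma \ref{lemm:growth}).

\subsection{One well potentials and analytic potentials}\label{ss:coro}

\begin{coro}\label{coro:one}
If $V$ has a single critical point, possibly flat, and satisfies {\rm(A)}, then
the conclusion of Theorem \ref{theo:two} holds. If $\tV$ also has a single
critical point, it is enough that the spectra agree along a sequence
$\hbar_j\to0^+$.
\end{coro}

\begin{coro}\label{coro:an}
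The conclusion of Theorem \ref{theo:two} holds for every real analytic $V$.
\end{coro}

This covers the quartic double wells, whose two periods are identical and which
are therefore outside Theorem 10.1 of \cite{CdV}.

\section{Bohr-Sommerfeld rules and a local trace formula}\label{sec:bs}

We use two known results, valid for any potential.

\medskip\noindent{\bf Bohr-Sommerfeld rules} \cite{HR,CV2}. Near a compact
interval of regular values, the eigenvalues, counted with multiplicities, are
given modulo $O(\hbar^\infty)$ by the union over the wells of the solutions of
\begin{equation}\label{equ:bs}
S_0(y)+\hbar^2S_2(y)+\hbar^4S_4(y)+\cdots\in\pi\hbar(2\Z+1).
\end{equation}
For $k\ge1$, $S_{2k}$ is a universal combination of $y$-derivatives of integrals
$\int_WP(V',V'',\dots)(y-V)^{-1/2}dx$ with $P$ a polynomial. In particular
$S_2=-\frac1{12}\frac d{dy}\int_WV''(y-V)^{-1/2}dx$, which gives
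(\ref{equ:actions}) after an integration by parts.

\medskip\noindent{\bf Local trace formula.} Let
$f\in C_0^\infty(]-\infty,E[)$. Put
$\rho_f(x)=\sum_lf(\lambda_l)\psi_l(x)^2$, where the $\psi_l$ are the real
normalized eigenfunctions, and $\varphi(y)=\int_\R f(y+\xi^2)d\xi$. Then
\begin{equation}\label{equ:trace}
2\pi\hbar\,\rho_f(x)\sim\sum_{k\ge0}\hbar^{2k}\sum_{m\ge0}
(-1)^ma_{k,m}(x)\,\varphi^{(m)}(V(x)).
\end{equation}
The inner sums are finite, the $a_{k,m}$ are universal polynomials in
$V',V'',\dots$, and the term $k=0$ is $\varphi(V(x))$. The expansion can be
differentiated and integrated in $x$, and it is uniform in smooth compactly
supported deformations of $V$. It is obtained by integrating in $\xi$ the symbol
of $f(\hat H)$; see \cite[Chapter 8]{DS} and \cite[Sections 2 and 3]{GW}.

Every $\varphi\in C_0^\infty(]-\infty,E[)$ can be used in (\ref{equ:trace}): take
$f(y)=-\frac1\pi\int\varphi'(y+\xi^2)d\xi$ and cut it off below the minima of the
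potentials. If two spectra agree modulo $o(\hbar^N)$, so do the quantities
$\hbar\Tr f(\hat H)=\hbar\int\rho_f\,dx$.

\section{Potentials with the same semi-classical spectra}\label{sec:ex}

Potentials which are equivalent below $c$ have the same eigenvalues modulo
$O(\hbar^\infty)$ below any $F<c$, by Agmon estimates. In both examples, we
combine this fact with (\ref{equ:bs}) on an overlapping range of energies.

\subsection{The accuracy}

Let $\phi>0$ be smooth on $[0,\infty[$. Define $r$, $F$ and a well $V_\phi$ by
\[ r(y)=\int_0^1\phi(yv)\sqrt{1-v}\,dv,\qquad
F'=\sqrt{\frac r{16+4yr}},\qquad V_\phi\big(z+F(z^2)\big)=z^2. \]
This makes sense because $4yF'^2<1$. The two values $w_\pm$ of $|V_\phi'|$ at the
level $y$ satisfy $1/w_\pm=1/(2\sqrt y)\pm F'$. Hence
\[ \frac1{w_+}+\frac1{w_-}=\frac1{\sqrt y},\qquad
w_++w_-=4\sqrt y+\int_0^y\phi(u)\sqrt{y-u}\,du, \]
and (\ref{equ:actions}) gives $S_0=\pi y$ and $S_2=-\pi\phi/24$.

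Choose $\phi_1<\phi_2$ away from $y=1$, with a contact of infinite order at
$y=1$. Let $\phi_3$ and $\phi_4$ be obtained from $\phi_1$ and $\phi_2$ by
exchanging their restrictions to $[1,\infty[$. Take $E=2$. Let $V$ consist of
the wells $V_{\phi_1}$ and $V_{\phi_2}$, joined above the level $E$, and let
$\tV$ consist of $V_{\phi_3}$ and $V_{\phi_4}$.

The spectra agree modulo $O(\hbar^4)$, but the potentials are not equivalent
below $E$. Moreover $V$ is Morse and has no twins: the four values of $|V'|$ at a
positive level are distinct, and so are the values of $|V'''|$ at the two minima.
So {\it Assumption {\rm(C)} cannot be removed from Theorem \ref{theo:two}, and
$O(\hbar^\infty)$ cannot be replaced by $O(\hbar^4)$ in Theorem \ref{theo:main}.}
The single wells $V_{\phi_1}$ and $V_{\phi_3}$ show that {\it $o(\hbar^2)$ cannot
be replaced by $O(\hbar^2)$ in Theorem \ref{theo:two}.}

\subsection{The symmetry defect is not sufficient}

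Take $E=3$ and a Morse double well $U$ with minima at the level $0$ and maximum
at the level $1$, such that $U'''\ne0$ at these three points. We ask that the two
wells of level $1/2$ be translates of each other. At each level in
$]0,1/2]\cup[2,3]$, we ask that the ascending branches be steeper than the
descending ones. After a small perturbation between the levels $1/2$ and $2$, the
values of $|U'|$ on an ascending and on a descending branch have transverse
graphs, as functions of the level.

Let $b_1$ be a small bump on the first well, between the levels $1/8$ and $1/4$,
and let $b_2$ be its translate in the second well. Let $\beta$ be a small bump
between the levels $2$ and $3$. Let $V$ consist of $U+b_1+\beta$ and $U+b_2$,
joined above $E$, and let $\tV$ consist of $U+b_2+\beta$ and $U+b_1$.

These potentials are equivalent below $2$. On $]1,3[$ they have the same actions
to all orders, since moving the bump does not change the integrals which define
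$S_{2k}$. So the spectra agree modulo $O(\hbar^\infty)$. An equivalence below $E$
would preserve the orientation and pair the components carrying $\beta$, which is
impossible. Neither potential has mirror twins. Thus {\it in Theorem
\ref{theo:main} it is not enough to exclude mirror twins.}

\section{Separation of spectra}\label{sec:sep}

From now on, the spectra of $V$ and $\tV$ agree modulo $o(\hbar^2)$.

\begin{lemm}\label{lemm:weyl}
The potentials $V$ and $\tV$ have the same critical values below $E$. If $V$ is
tame, so is $\tV$.
\end{lemm}
\begin{proof}
By the first term of (\ref{equ:trace}), the images of the Lebesgue measure by $V$
and $\tV$ coincide below $E$. Call this measure $\mu$. It has a bounded density
near a regular value, whereas $\mu([c-t,c+t])\ge a\sqrt t$ with $a>0$ at a
critical value $c$. This proves the first claim.

Let $V$ be tame, so that $\mu$ has no atom and the critical values are isolated.
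Suppose that a level set $\{\tV=c\}$ has an accumulation point. Near that point
the only critical value of $\tV$ is $c$. So $\tV$ is constant between two nearby
points of the level set, and $\mu$ has an atom. Hence the level sets are finite
and $\tV$ is tame.
\end{proof}

The next statement needs no assumption on $V$.

\begin{prop}\label{prop:sep}
At each regular level $y<E$, the list of the triples $(S_0,T,S_2)(y)$ of the
wells, with multiplicities, is the same for $V$ and $\tV$.
\end{prop}
\begin{proof}
Let $\Delta$ be a compact interval of regular values and let $\max\Delta<F<E$.
Put
\[ \delta(y,\hbar)=\hbar^{-2}\sum\big|\min(\lambda_l,F)-\min(\tilde\lambda_l,F)\big|, \]
where the sum is over the $l$ such that $\lambda_l$ or $\tilde\lambda_l$ is
within $\hbar$ of $y$. Let $b$ be the action $S_0$ of a well of $V$ or of $\tV$,
and let
\[ \hbar_n(y)=\frac{b(y)}{(2n+1)\pi}. \]
For fixed $\hbar$, the solutions $y_n(\hbar)$ of $\hbar_n(y)=\hbar$ have spacings
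of order $\hbar$. So $\sum_n\delta(y_n(\hbar),\hbar)=o(\hbar^{-1})$. Taking
$\hbar$ as the variable of integration, we get
\[ \frac1N\sum_{N\le n<2N}\int_\Delta\delta(y,\hbar_n(y))\,dy
\le A\int_{1/AN}^{A/N}\sum_n\delta(y_n(\hbar),\hbar)\,d\hbar=o(1) \]
for some constant $A$. Along a subsequence of $N$, the averages of
$\delta(y,\hbar_n(y))$ therefore tend to $0$ for almost every $y$ and for all
choices of $b$. Fix such a $y$.

Let $a$ run over the values at $y$ of the actions $S_0$ of both potentials. For
$\eta>0$, consider the $n$ such that all the numbers $na/b$ are within $\eta$ of
an integer. They form a set with bounded gaps. This set contains a sequence
$n\to\infty$ along which $\delta(y,\hbar_n)\to0$.

For these $n$, the number $a/\pi\hbar_n=(2n+1)a/b$ is within $2\eta$ of $a/b$
modulo $2$. Take $\eta$ small and apply (\ref{equ:bs}).
\begin{itemize}
\item If $a/b$ is not an odd integer, the eigenvalues of the well stay at a
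distance of order $\hbar_n$ from $y$.
\item If $a/b$ is an odd integer, the same is true except for one eigenvalue,
which equals $y-\hbar_n^2S_2/T+O(\hbar_n^4)$.
\end{itemize}
Since $\delta\to0$, the list of the numbers $S_2/T$, over the wells for which
$S_0/b$ is an odd integer, is the same for $V$ and $\tV$. By decreasing induction
on the value of $b$, the lists of pairs $(S_0,S_2/T)$ coincide at $y$.

By continuity they coincide on $\Delta$. So $\Delta$ is covered by finitely many
closed sets, on each of which a fixed bijection matches the pairs. In their
interiors, whose union is dense, it also matches $T=S_0'$. We conclude by
continuity.
\end{proof}

\section{Crossing a level: the proof of Theorem \ref{theo:two}}\label{sec:cross}

In this Section, $V$ is tame and satisfies (A) and (B).

\subsection{The scheme of the proof}\label{ss:scheme}

Let $c$ be the supremum of the levels, at most $E$, below which $V$ and $\tV$ are
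equivalent. For $y<c$, the equivalences below $y$ (pairings together with their
isometries) form a finite non empty set. By K\"onig's lemma we can choose them
compatibly with restriction. So $V$ and $\tV$ are equivalent below $c$.

We assume that $c<E$ and look for an equivalence below some $c'>c$. All the cores
below are of level $c$.

\subsection{Some Lemmas on a single core}

Let $]f_-(y),f_+(y)[$ be the well of level $y$ containing the core $C$. Put
\[ w_\pm=|V'\circ f_\pm|=\pm1/f_\pm',\qquad g=\frac1{w_+}+\frac1{w_-},\qquad
\sigma=w_++w_-. \]
Then (\ref{equ:actions}) becomes
\begin{equation}\label{equ:abel}
\begin{aligned}
S_0&=2\int_C\sqrt{y-V}\,dx+2\int_c^yg(u)\sqrt{y-u}\,du,\\
S_2&=-\frac16\frac{d^3}{dy^3}\left(\int_CV'^2\sqrt{y-V}\,dx
+\int_c^y\sigma(u)\sqrt{y-u}\,du\right).
\end{aligned}
\end{equation}
The transform $g\mapsto\int_c^yg(u)\sqrt{y-u}\,du$ is injective on $L^1$, because
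its square is a multiple of the triple primitive (Abel \cite{Ab}). It sends
$t^\alpha$, $\alpha>-1$, to a non zero multiple of $t^{\alpha+3/2}$.

Let $x_\pm$ be the ends of $C$. From $d(V'^2)=2V''dV$ we get, even at a flat end,
\begin{equation}\label{equ:slope}
w_\pm^2=V'(x_\pm)^2+2V''(x_\pm)\,t+o(t).
\end{equation}
If $V-c$ vanishes to a finite order $m$ at $x_\pm$, then $f_\pm$ is a smooth
function of $t^{1/m}$. So $w_\pm$ has a Puiseux expansion, which can be
differentiated term by term. This expansion and the Taylor series of $V$ at
$x_\pm$ determine each other.

\begin{lemm}\label{lemm:growth}
Let $m$ be the largest order of vanishing of $V-c$ on $C$. As $t\to0^+$:
\begin{itemize}
\item $T_C=O(|\log t|)$ if $m\le2$;
\item $T_C\asymp t^{1/m-1/2}$ if $3\le m<\infty$;
\item $t^{1/2-\varepsilon}\,T_C\to\infty$ for all $\varepsilon>0$ if $m=\infty$.
\end{itemize}
\end{lemm}
\begin{proof}
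We have $T_C=\int(c+t-V)^{-1/2}dx$. Near a zero of $V-c$ of order at least $n$,
the inequality $|V-c|<t$ holds on an interval of length $\ge a\,t^{1/n}$, $a>0$.
This gives the lower bounds. The upper bounds follow by reducing $V-c$ to
$\pm x^n$ near each zero of order $n$.
\end{proof}

We call $C$ \emph{flat} if $m=\infty$. Note also that $S_0\to0$ if and only if
$C$ is a point. Hence, {\it for small $t>0$, a matching given by Proposition
\ref{prop:sep} sends flat cores to flat cores and points to points, and so does
its inverse.} By (B), $V$ has at most one flat point of level $c$. So $V$ and
$\tV$ both have no flat core, or both have exactly one.

\begin{lemm}\label{lemm:one}
Let $C$ and $\tilde C$ be cores of $V$ and $\tV$ which are both points, or are
isometric segments. If $\Sigma_C=\tilde\Sigma_{\tilde C}$ for small $t>0$, then
the wells containing them are isometric for small $t>0$.
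\end{lemm}
\begin{proof}
We may assume that $\tilde C=C$ and $\tV=V$ on $C$. By (\ref{equ:abel}),
$\tilde g=g$. The first two derivatives of $V$ and $\tV$ agree at $x_\pm$. This
is clear for a segment. For a point it follows from (\ref{equ:slope}), which
gives $t^{-1}g^{-2}\to V''(x_\pm)/2$.

So $\tilde\sigma-\sigma=o(\sqrt t)$ by (\ref{equ:slope}), and the function
$\int_c^y(\tilde\sigma-\sigma)\sqrt{y-u}\,du$ is $o(t^2)$. Its third derivative
vanishes, so it is zero and $\tilde\sigma=\sigma$. Thus
$\{\tilde w_+,\tilde w_-\}=\{w_+,w_-\}$ at each level. With $d=w_+-w_-$, we have
$\tilde d^2=d^2$.

Suppose that $d$ vanishes to infinite order at some $y_1>c$. Then the points
$f_\pm(y_1)$ are mirror twins. By (A), $d=\tilde d=0$ on $]c,y_1]$, and we are
done. Otherwise the Taylor series of $\tilde d$ and $d$ differ at each point by a
well defined sign, which is constant by connectedness. If the sign is $+$, then
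$\tV=V$ near $C$. If it is $-$ and $C$ is a point, then $\tV$ is the reflection
of $V$ near $C$.

Finally, let the sign be $-$ and let $C$ be a segment. Then $\tV(x_++x)=V(x_--x)$
for small $x\ge0$. As $\tV$ and $V$ have the same Taylor series at $x_+$, the
ends of $C$ are mirror twins. By (A), $d=0$ near $c$, a case already treated.
\end{proof}

\subsection{Gluing the wells}

\begin{lemm}\label{lemm:glue}
The segments of $V$ and those of $\tV$ can be arranged in isometric pairs.
\end{lemm}
\begin{proof}
Cut the segments at the flat points of level $c$, and call the closed pieces
\emph{chains}. A chain consists of wells joined at maxima of finite order. Each
of its ends is flat or is a zero of $V-c$ of odd order.

Let $\tilde W_1,\dots,\tilde W_r$ be the consecutive wells of a chain of $\tV$.
The equivalence below $c$ gives isometries $\iota_i$ of $\R$ sending $\tilde W_i$
onto distinct wells $W_i$ of $V$. Let $J_i$ be the inverse image by $\iota_i$ of
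the component of $I_E$ containing $W_i$. At the common end $z$ of $\tilde W_i$
and $\tilde W_{i+1}$, the functions $\tV$, $V\circ\iota_i$ and
$V\circ\iota_{i+1}$ have the same Taylor series. If
$\iota_i(z)=\iota_{i+1}(z)$, then $\iota_i=\iota_{i+1}$, because
$W_i\ne W_{i+1}$. Otherwise (B) applies to $\iota_{i+1}\iota_i^{-1}$. In both
cases $J_i=J_{i+1}$, and $V\circ\iota_i=V\circ\iota_{i+1}$ on this interval.

So each $V\circ\iota_i$ equals $\tV$ on the whole chain. The image by $\iota_i$
is a chain of $V$, since the nature of the ends is read from their Taylor series.
Paired wells therefore lie in isometric chains. Counting wells, we see that $V$
and $\tV$ have the same number of chains of each isometry type.

The total number of flat ends of chains is thus the same for both potentials, and
it is at most $2$. If it is $0$ or $1$, the chains are the segments. If it is
$2$, these ends belong to two different chains, which in $V$ are joined at the
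flat point. In $\tV$ the two chains lie in the unique flat core, so they are also
joined at their flat ends.
\end{proof}

\subsection{Matching the cores}

\begin{lemm}\label{lemm:match}
The pairing of Lemma \ref{lemm:glue} extends to a bijection $C\mapsto\tilde C$
between all the cores, with the following property. Unless $C$ is a segment
tangent to another one, the wells containing $C$ and $\tilde C$ are isometric for
small $t>0$.
\end{lemm}
\begin{proof}
By Lemma \ref{lemm:one}, it is enough to obtain
$\tilde\Sigma_{\tilde C}=\Sigma_C$. For the flat core, if there is one, this is
Proposition \ref{prop:sep}. We now consider the cores which are not flat.

{\it Points.} Suppose that $\Sigma_C=\Sigma_{C'}$ along a sequence $t\to0^+$, for
two points $C$ and $C'$ of $V$. Then $\Sigma_C$ and $\Sigma_{C'}$ have the same
Puiseux expansion. By (\ref{equ:abel}), this expansion determines that of $g$. It
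also determines that of $\sigma$, except for the coefficient of $t^{1/2}$, which
is given by $g$ and (\ref{equ:slope}). The expansions of $w_\pm$ are the roots of
$X^2-\sigma X+\sigma/g$ in the field of Puiseux series. So $C$ and $C'$ are
twins, and $\Sigma_C\equiv\Sigma_{C'}$ by (B).

The graphs of the $\Sigma_C$ over a small interval $0<t<\varepsilon$ are thus
equal or disjoint. By Proposition \ref{prop:sep} and continuity, the points of
$\tV$ give the same graphs with the same multiplicities. We pair them
accordingly.

{\it Segments.} For each segment $C'$, the potentials have the same Taylor series
at the corresponding ends of $C'$ and $\tilde C'$. By (\ref{equ:abel}),
$\tilde\Sigma_{\tilde C'}-\Sigma_{C'}=O(t^\infty)$. Let $C$ be separated from all
the other segments. For small $t$, the equality
$\tilde\Sigma_{\tilde C'}(y)=\Sigma_C(y)$ is then possible only if
$\Sigma_{C'}\equiv\Sigma_C$. The multiplicities in Proposition \ref{prop:sep}
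force it to hold for all such $C'$, in particular for $C'=C$.
\end{proof}

Under (C) there are no tangent segments, so we get an equivalence below some
$c'>c$. This proves Theorem \ref{theo:two}.

In Corollary \ref{coro:one}, Assumptions (B) and (C) are empty. Suppose that both
potentials have one critical point and that the spectra agree along a sequence.
The terms $k=0,1$ of $\Tr f(\hat H)$ then coincide. This gives Lemma
\ref{lemm:weyl}, and also the equality of $S_0$ and $S_2$
\cite[Theorem 6.1]{CdV}, which replaces Proposition \ref{prop:sep}. The spectrum
was not used elsewhere. Corollary \ref{coro:an} is proved in the Appendix.

\section{Tangent wells: the proof of Theorem \ref{theo:main}}\label{sec:tangent}

\subsection{The operators attached to a branch}

On an interval where $V'\ne0$, take $y=V(x)$ as a coordinate and put $w=|V'|$.
With $h=\hbar^2$ and $\tau=d/dy$, define
\[ K_k=\sum_m\tau^m\circ a_{k,m},\qquad K=\sum_{k\ge0}h^kK_k=1+O(h). \]
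Formula (\ref{equ:trace}) reads $2\pi\hbar\rho_f\sim{}^tK\varphi$, where ${}^tK$
is the transpose of $K$. It is invariant under $x\mapsto-x$, so $K$ depends only
on the function $w(y)$.

The square $u=\psi_l^2$ satisfies the classical equation
$hu'''=4(V-\lambda_l)u'+2V'u$, which is the source of the recursion of
Gelfand and Dickey \cite{GD}. Multiply it by $f'(\lambda_l)$ and sum over $l$.
The functions attached to $f'(\lambda)$ and $\lambda f'(\lambda)$ in
(\ref{equ:trace}) are $\varphi'$ and $y\varphi'-\varphi/2$. Hence
\begin{equation}\label{equ:lenard}
h(w\tau)^3\,{}^tK\tau=(4yw\tau+2w)\,{}^tK\tau-4w\tau\,{}^tK\,(y\tau-\tfrac12).
\end{equation}

Take a level of the branch as the origin of $y$, and replace all coefficients by
their Taylor series. We work in the ring $\cE$ of formal microdifferential
operators (see \cite{Sch})
\[ P=\sum_{b\le r}p_b(y)\tau^b,\qquad p_b\in\R[[y]],\qquad[\tau,y]=1. \]
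If $p_r\ne0$, the order of $P$ is $r$ and its principal symbol is $p_r\tau^r$. Put
\[ Y=y+\tfrac12\tau^{-1},\qquad D=\tau\circ w. \]
The transpose of (\ref{equ:lenard}) is $h\tau KD^3=4\tau(KY-YK)D$, that is,
\begin{equation}\label{equ:conj}
K^{-1}YK=Y-\frac h4D^2.
\end{equation}

If $P$ has order $r\ne0$, then $[P,Y]$ has order exactly $r-1$, with principal
symbol $rp_r\tau^{r-1}$. Since $[K_k,Y]=\frac14K_{k-1}D^2$, it follows that
\begin{equation}\label{equ:top}
K_k=\frac1{k!}\Big(\frac{w^2}{12}\Big)^k\tau^{3k}+\hbox{terms of lower order}.
\end{equation}
The origin was arbitrary, so (\ref{equ:top}) holds along the whole branch.

Now consider $n$ branches crossing the level $0$. Assume that the Taylor series of
$w_1,\dots,w_n$ at $0$ are {\it pairwise distinct}. Let $K^j=\sum h^kK_k^j$ be the
associated elements of $\cE[[h]]$. The following statement is proved in Section
\ref{sec:alg}.

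\begin{prop}\label{prop:alg}
The rows $(K_k^1,\dots,K_k^n)$, $k\ge0$, generate the left $\cE$-module $\cE^n$.
\end{prop}

\subsection{There are no flat solutions}

\begin{lemm}\label{lemm:flat}
Let $\bar K_k^j$ be differential operators of order $3k$, with smooth
coefficients on $[0,\varepsilon[$, whose Taylor series at $0$ are the $K_k^j$. Let
$e=(e_1,\dots,e_n)$ be smooth and vanish to infinite order at $0$. If
\begin{equation}\label{equ:system}
\sum_j\bar K_k^je_j=0\quad\hbox{for all }k\ge0,
\end{equation}
then $e=0$ near $0$.
\end{lemm}
\begin{proof}
Let $m=3(n-1)$ and $\phi(y)=\max_{p\le m}|e^{(p)}(y)|$. For $k<n$, differentiate
the $k$-th equation $m-3k$ times. By (\ref{equ:top}), the matrix of the
coefficients of $e^{(m)}$ has the Taylor series $((w_j^2/12)^k/k!)_{k,j}$. This is
a Vandermonde matrix up to constants. The series $w_j^2$ are distinct, so its
determinant vanishes to a finite order $M$ at $0$. Thus
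$y^Me^{(m)}=\sum_{p<m}A_p(y)e^{(p)}$ near $0$, with smooth matrices $A_p$.
Differentiating, we find for each $q$ an exponent $L$ such that
\begin{equation}\label{equ:high}
\max_{p\le q}|e^{(p)}(y)|=O\big(y^{-L}\phi(y)\big).
\end{equation}

For $i\le n$ and $p\le m$, Proposition \ref{prop:alg} gives finitely many
$B_k\in\cE$ such that $\sum_kB_kK_k^j=\delta_{ij}\tau^p$ for all $j$. Let $r\ge m$
bound the orders of all the operators in these identities.

Give the monomial $y^a\tau^b$ the weight $a-b$. Weights add in products. In an
operator of order at most $r$, all weights are at least $-r$, and finitely many
monomials have weight at most $N$. Let $[\,\cdot\,]_N$ denote the sum of these
monomials. Finite sums of monomials form an algebra, which acts on functions
vanishing to infinite order at $0$, with $\tau^{-1}=\int_0^y$. By
(\ref{equ:system}),
\[ e_i^{(p)}=\sum_j\Big(\delta_{ij}\tau^p-\sum_k[B_k]_N[K_k^j]_N\Big)e_j
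+\sum_{j,k}[B_k]_N\big([K_k^j]_N-\bar K_k^j\big)e_j. \]
In the first sum, the operators are finite sums of monomials of order at most
$2r$ and of weight greater than $N-r$. In the second sum, the coefficients of
$[K_k^j]_N-\bar K_k^j$ are smooth and $O(y^N)$. Therefore
\[ \phi(y)\le A_N\,y^{N-r}\sup_{[0,y]}\ \max_{p\le2r}|e^{(p)}|, \]
where $r$ does not depend on $N$.

Take $L$ from (\ref{equ:high}) with $q=2r$, and then $N=r+L+1$. The function
$\Phi(y)=\sup_{0<u\le y}u^{-L}\phi(u)$ is finite, and it satisfies
$\Phi(y)\le Ay\,\Phi(y)$ for some constant $A$. So it vanishes for small $y$.
\end{proof}

\subsection{The end of the proof}

Let $V$ and $\tV$ be as in Theorem \ref{theo:main}. Since (A) and (B) are empty,
Section \ref{sec:cross} applies. We normalize $c=0$. By Lemma \ref{lemm:match},
there is a small $c'>0$ such that the wells of level $c'$ containing $C$ and
$\tilde C$ are isometric, except perhaps when $C$ is a tangent segment.

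A tangent segment has regular ends. Indeed, a critical end of a segment $C$ is an
inflection, so it is the only degenerate critical point of its level. By Lemma
\ref{lemm:growth}, $T_C-T_{C'}\to+\infty$ for every other segment $C'$. The two
actions $S_0$ then differ by at least $t$ for small $t$, so $C$ and $C'$ are
separated.

Let $C$ be a tangent segment. We identify $\tilde C$ with $C$ and put
$e_\pm=\pm(\tilde f_\pm-f_\pm)$. These functions vanish to infinite order at $0$,
and we extend them by $0$ for $y<0$. For $0\le\theta\le1$, let $V_\theta$ be the
well which equals $V$ on $C$ and whose walls are $x=f_\pm(y)\pm\theta e_\pm(y)$
for $0\le y\le c'$. Extend it above the level $c'$ to a smooth family of
potentials on $\R$, independent of $\theta$ near infinity. For $f$ supported
below $c'$,
\[ \Tr f(\hat H_1)-\Tr f(\hat H_0)
=\int_0^1\!\!\int\pa_\theta V_\theta\ \rho^\theta_{f'}\,dx\,d\theta. \]
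We have $\pa_\theta V_\theta=0$ on $C$, and
$\pa_\theta V_\theta\,|dx|=-e_\pm\,|dy|$ on the walls. By (\ref{equ:trace}), the
coefficient of $\hbar^{2k-1}$ in this difference is
\[ -\frac1{2\pi}\sum_\pm\int(\bar K_k^\pm e_\pm)\,\varphi'\,dy, \]
where $\bar K_k^\pm$ is the mean over $\theta$ of the operator $K_k$ of the
corresponding wall of $V_\theta$. Its Taylor series at $0$ is that of the
operator $K_k$ of the wall of $V$.

The expansions of $\Tr f(\hat H)$ for $V$ and $\tV$ are equal. Each is a sum over
the wells of level $c'$, and isometric wells contribute equally. Let
$j=1,\dots,n$ label the ends of all the tangent segments. We obtain
$\int\sum_j(\bar K_k^je_j)\varphi'\,dy=0$ for all
$\varphi\in C_0^\infty(]-\infty,c'[)$. So $\sum_j\bar K_k^je_j$ is constant. It
vanishes for $y<0$, which gives (\ref{equ:system}).

Since $V$ has no twins, the Taylor series of the $w_j$ are distinct. By Lemma
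\ref{lemm:flat}, all the $e_j$ vanish near $0$. So $V$ and $\tV$ are equivalent
below some level greater than $c$. By Section \ref{ss:scheme}, this proves Theorem
\ref{theo:main}.

\section{The proof of Proposition \ref{prop:alg}}\label{sec:alg}

Let $\cM$ be the quotient of $\cE^n$ by the submodule generated by the rows, and
let $v_j\in\cM$ be the class of the $j$-th basis vector $\epsilon_j$. The elements
$u_j=K^jv_j$ of the $\cE[[h]]$-module $\cM[[h]]$ satisfy
\begin{equation}\label{equ:sum}
u_1+\cdots+u_n=0.
\end{equation}
We want to show that $v_j=0$. The idea is that $K^j$ behaves like a Fourier
integral operator. It carries $v_j$, which lives on $y=0$, to a curve which
determines $w_j$, and terms living on different curves cannot cancel. This is the
usual reasoning with characteristic varieties \cite{Sch}; we give it in full.

\subsection{Each $v_j$ has an annihilator}

Multiply the $k$-th row by $\tau^{-3k}$, for $k<n$, and use the Vandermonde
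matrix of Lemma \ref{lemm:flat}. The submodule then contains elements
$y^M\epsilon_j+R_j$, where the entries of $R_j$ have negative order. Dividing by
them, order after order, we see that the $y^av_j$ with $a<M$ span $\cM$ over the
field $\R((\tau^{-1}))$.

So the $y^av_j$, $a\ge0$, are linearly dependent, and $P_jv_j=0$ for some
$P_j\ne0$ in $\cE$. We may assume that $P_j$ has order $0$. Its principal symbol
is $y^{d_j}$ times a unit.

\subsection{An Egorov Theorem}

Put $s=h\tau^2$ and
\[ \cR=\Big\{\sum_kh^kP_k\ \Big|\ \ord P_k\le2k\Big\}\subset\cE[[h]]. \]
This is the ring of formal series in $\tau^{-1}$, $s$ and $y$. The ideal
$\tau^{-1}\cR$ is two-sided and $\cR/\tau^{-1}\cR=\R[[y,s]]$ is commutative. We
call the class of an element its \emph{symbol}.

\begin{lemm}\label{lemm:egorov}
The operator $Q_j=K^jP_j(K^j)^{-1}$ belongs to $\cR$. Its symbol is a unit times
$(s-\gamma_j(y))^{d_j}$, where
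\[ \gamma_j(y)=-4y\left(\int_0^1\frac{dv}{w_j(y(1-v^2))}\right)^2. \]
The series $\gamma_j$ are pairwise distinct and $\gamma_j'(0)\ne0$.
\end{lemm}
\begin{proof}
We omit $j$. Put $\Psi(P)=K^{-1}PK$, $\Lambda=\Psi(Y)=Y-\frac h4D^2$ and
$G=K^{-1}\pa_hK=\sum h^kG_k$. For $P\in\cE$ we have
\begin{equation}\label{equ:heis}
\pa_h\Psi(P)=[\Psi(P),G].
\end{equation}
For $P=Y$, this gives $[Y,G_0]=-\frac14D^2$ and
$[Y,G_k]=\frac14[D^2,G_{k-1}]$ for $k\ge1$. By the remark following
(\ref{equ:conj}) and induction, $\ord G_k\le2k+3$.

A second induction, using (\ref{equ:heis}), shows that the coefficient of $h^k$ in
$\Psi(P)$ has order at most $\ord P+2k$. So $\Psi$ preserves $\cR$ and
$\tau^{-1}\cR$. The same holds for $\Psi^{-1}=\sum_i(1-\Psi)^i$. Hence $Q\in\cR$,
and $\Psi$ induces an automorphism $\psi$ of $\R[[y,s]]$.

With $p=w(y)\tau/2$, we have $\psi(y)=\lambda:=y-hp^2$. Let $\chi$ be the series
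obtained from $\Psi(\tau)$ by keeping the term of order $2k+1$ in the coefficient
of $h^k$. Then $\psi(s)=h\chi^2$. The relation $[\Psi(\tau),\Lambda]=1$ gives
$\{\chi,\lambda\}=1$, for the Poisson bracket with $\{\tau,y\}=1$. Now
$\{p,\lambda\}=w(y)/2$, and $\chi$ vanishes for $p=0$. In the coordinates
$(\lambda,p)$ we therefore have
\[ \chi=\int_0^p\frac{2\,dq}{w(\lambda+hq^2)}. \]
For $y=0$ we have $hp^2=-\lambda$, so that $h\chi^2=\gamma(\lambda)$. This means
that $y$ divides $\psi(s-\gamma(y))$, or that $\psi^{-1}(y)$ divides
$s-\gamma(y)$. The latter is irreducible, so the two differ by a unit. This gives
the symbol of $Q$.

Finally $w(0)>0$, and $\int_0^1(1-v^2)^idv\ne0$ for all $i$. So
$\gamma'(0)\ne0$, and $\gamma$ determines the series $1/w$.
\end{proof}

\subsection{Distinct curves do not cancel}

Let $\cA=\R[[\tau^{-1},s]]$, a commutative Noetherian local subring of $\cR$, and
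let $\cL_j=\cR u_j$. We have $Q_ju_j=0$. The Weierstrass division by the symbol of
$Q_j$, repeated for each power of $\tau^{-1}$, gives
\[ \cR=\cR Q_j+\sum_{a<d_j}\cA\,y^a. \]
So $\cL_j$ is a finitely generated $\cA$-module. Since $\cR$ is commutative modulo
$\tau^{-1}$, we also have $Q_j\cL_j\subset\tau^{-1}\cL_j$.

Put $\cL=\cL_2+\cdots+\cL_n$ and $Z=Q_2\cdots Q_n$. Then
$Z^N\cL\subset\tau^{-N}\cL$ for all $N$, and $\cL_1\subset\cL$ by
(\ref{equ:sum}). For large $N$, the Artin-Rees lemma over $\cA$ gives
\[ Z^N\cL_1\subset\cL_1\cap\tau^{-N}\cL\subset\tau^{-1}\cL_1. \]
So the cyclic $\R[[y,s]]$-module $\cL_1/\tau^{-1}\cL_1$ is annihilated by a power
of $s-\gamma_1$ and by a power of $\prod_{j\ge2}(s-\gamma_j)$. These two series are
coprime, so this module has finite dimension over $\R$.

By Krull's theorem, $\bigcap_N\tau^{-N}\cL_1=0$. Lifting a basis of the quotient,
we see that $\cL_1$ is finitely generated over $\R[[\tau^{-1}]]$. There is
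therefore a non trivial finite relation $\sum_ic_i\,s^iu_1=0$ with
$c_i\in\R[[\tau^{-1}]]$. Since $u_1=v_1+O(h)$, the lowest power of $h$ in this
relation gives $v_1=0$. The same argument applies to every $v_j$. So $\cM=0$, and
Proposition \ref{prop:alg} is proved.

\section{Remaining questions}

Theorem \ref{theo:main} is not a complete classification. We do not know whether
tameness and the condition on inflections can be removed. Our second example has
repeated critical values; if these are distinct, it may be enough to exclude
mirror twins. Finally, for several wells our proofs use all small values of
$\hbar$, and not only a sequence.

\section*{Appendix: analytic potentials}

We check that a real analytic potential with $I_E\ne\emptyset$ satisfies the
assumptions of Theorem \ref{theo:two}. It is not constant, so it is tame and has
no flat point. Assumption (A) follows by analytic continuation.

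For (B), let $J$ and $J'$ be the components of $I_E$ containing $x$ and $x'$. We
have $V\circ\iota=V$ on $J\cap\iota^{-1}(J')$. Suppose that this interval has an
end $z$ in $J$. Then $V$ tends to $V(z)<E$ at the end $\iota(z)$ of $J'$, which is
impossible. So $\iota(J)\subset J'$, and equality follows by symmetry.

For (C), we use the theorem of Comte, Lion and Rolin \cite{CLR}: the volume of the
fibres of a bounded globally subanalytic family is a polynomial in globally
subanalytic functions of the parameter and in their logarithms. Up to constant
factors, the two integrals in (\ref{equ:actions}) are the volumes of
\[ \{(x,\xi)\,|\,x\in W,\ \xi^2+V<y\}\quad\hbox{and}\quad
\{(x,\xi,z)\,|\,x\in W,\ \xi^2+V<y,\ 0<z<V'^2\}. \]
For small $t>0$, a globally subanalytic function of $t$ is a convergent Puiseux
series. So the components of $\Sigma_C-\Sigma_{C'}$ are polynomials in $\log t$
with such coefficients. Each of them is either zero or asymptotic to
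$a\,t^\alpha(\log t)^i$ with $a\ne0$. This gives (C), and Corollary
\ref{coro:an} follows.

\end{document}
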